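\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tC}{\tilde C}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Triple coverings of plane quartics]{Triple coverings of plane quartics\\ with given Prym variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Prym map for \'etale triple coverings of smooth plane quartics.
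For cyclic coverings its fibres are surfaces, so there is no Torelli theorem.
We prove that every fibre, however special, is Brody hyperbolic and has only finitely many points over any number field.
For non-cyclic coverings we show that the Prym map is unramified everywhere.
As a consequence, only finitely many coverings over a number field have a Prym variety with good reduction outside a given finite set of places.
\end{abstract}

\maketitle

\section{Introduction}

In 1988, Faber \cite{Faber} and Schoen \cite{Schoen} investigated the Prym varieties of cyclic \'etale triple coverings $\tC\to C$ of curves of genus $3$.
These are abelian fourfolds of Weil type.
They depend on four parameters while the coverings depend on six, so the fibres of the Prym map are surfaces.
Non-cyclic triple coverings were taken up by Lange and Ortega \cite{LO}, who analysed their Prym map in genus $2$.

This paper asks what remains of the Torelli theorem in genus $3$.
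Throughout, a \emph{covering} is a geometrically connected \'etale triple covering $\pi:\tC\to C$ of a smooth plane quartic in characteristic zero.
Its Prym variety carries the polarization induced from the Jacobian of $\tC$.
It turns out that over number fields the two-dimensional fibres do no harm:

\begin{theorem}
\label{thm1}
Let $K$ be a number field and $S$ a finite set of places of $K$.
Up to isomorphism, only finitely many coverings over $K$ have a Prym variety with good reduction outside $S$.
\end{theorem}

This does not follow from the Shafarevich conjecture for curves, since $C$ may acquire nodes while the Prym variety stays smooth.
The reason is rather the geometry of the fibres.
For a polarized abelian fourfold $P$, let $F_P$ be the space of coverings together with an isomorphism of their Prym variety with $P$.

\begin{theorem}
\label{thm2}
Let $P$ be any complex polarized abelian fourfold and $Z\subset F_P$ an irreducible closed subvariety of positive dimension.
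Then a smooth projective model of $Z$ has irregularity $q>\dim Z$.
\end{theorem}

\begin{corollary}
\label{cor}
Every curve in $F_P$ has geometric genus at least $2$, and every holomorphic map $\bbC\to F_P$ is constant.
If $P$ is defined over a number field $K$, then $F_P(K)$ is finite.
\end{corollary}

Thus the conclusions of the conjectures of Green--Griffiths and Bombieri--Lang hold for all these surfaces, with empty exceptional set.
The real issue is with non-simple $P$, where one might well expect elliptic curves in $F_P$.
Such a curve would produce a surface with $K^2=9\chi$ (Remark \ref{rem:ball}), so the Bogomolov--Miyaoka--Yau inequality just fails to exclude it.
The bound for the genus is sharp, as we will see from an explicit family in Section \ref{s:ex}.

In comparison, non-cyclic coverings are rigid for a local reason:

\begin{proposition}
\label{prop:nc}
The differential of the Prym map is injective at every non-cyclic covering.
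\end{proposition}

Our infinitesimal tool is the adjoint construction of Collino and Pirola \cite{CP}.
For related work on families inside fibres of Prym maps, see Albano--Pirola \cite{AP}.
The global input is that a family with constant Prym variety can only degenerate at fixed points of the covering transformation.
This makes an eigenspace of $H^2$ so small that two $1$-forms are forced to be proportional.

\begin{remark}
The scope of these results is limited.
They concern one specific family of surfaces and say nothing about the above conjectures in general.
Theorem \ref{thm1} is not effective, and we do not decide whether the Prym map of non-cyclic coverings is injective.
\end{remark}

\section{Fibres of the Prym map}
\label{s:fibres}

We work over $\bbC$ unless stated otherwise.
By definition, $F_P$ is a fibre of the Prym map, regarded as a morphism of moduli stacks.
It is separated and of finite type.

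\begin{lemma}
$F_P$ is a scheme.
\end{lemma}

\begin{proof}
Since $F_P$ is quasi-finite over the coarse moduli space of curves of genus $3$, it suffices to rule out automorphisms.
Let $g$ be an automorphism of a covering which has order $n>1$ on $\tC$ and acts trivially on the Prym variety.
Then $\tC/\langle g\rangle$ has genus $4+h$, where $h$ is the genus of $C/\langle g\rangle$.
As $\tC$ has genus $7$, we get $12\geq n(6+2h)$.
Hence $n=2$ and $h=0$, so $C$ is hyperelliptic, a contradiction.
\end{proof}

A tangent vector to $F_P$ is the same as a class $\xi\in H^1(C,T_C)$ whose cup product with $H^{1,0}(P)\subset H^0(\tC,K_{\tC})$ vanishes.
We write
\[
0\to\cO_C\to\cE_\xi\to K_C\to0
\]
for the corresponding extension.
Then every form in $H^{1,0}(P)$ lifts to a section of $\pi^*\cE_\xi$.

We will use the following standard observation.
Suppose that a line subbundle of $\cE_\xi$ maps onto $K_C(-Z)$ for an effective divisor $Z$.
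Then $\xi$, as a linear form on $H^0(2K_C)$, vanishes on $H^0(2K_C-Z)$.
We say that $\xi$ is \emph{supported} on $Z$.
In particular, $Z\neq0$ if $\xi\neq0$.

\section{Proof of Proposition \ref{prop:nc}}

Let $\pi$ be non-cyclic.
Its Galois closure contains an \'etale double covering $\rho:D\to C$ of genus $5$, with involution $\iota$ and defining $2$-torsion class $\varepsilon$.
There is a line bundle $\eta$ of order $3$ on $D$ such that
\[
\iota^*\eta=\eta^{-1},\qquad \pi_*\cO_{\tC}=\cO_C\oplus\rho_*\eta .
\]
The class $\Nm\eta$ is killed by $3$ and by $\rho^*$, so it is trivial.
We identify $H^{1,0}(P)$ with the four-dimensional space $W=H^0(D,K_D\otimes\eta)$.

The curve $D$ has no pencil of degree less than $4$.
Indeed, it is not hyperelliptic because $C$ is not.
A $g^1_3$ would be unique and would thus contain an $\iota$-invariant divisor of degree $3$, which is impossible since $\iota$ is free.
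In particular, $\eta$ is not a difference of two points.

\begin{lemma}
\label{lem:two}
Let $E$ be an effective divisor of degree $2$ on $D$.
Then at most one of the classes $E+\eta$, $E-\eta$ is effective.
If $E$ is a fibre of $\rho$, then neither is.
\end{lemma}

\begin{proof}
Let $E'\sim E\pm\eta$ be effective.
Then $\rho_*E'\sim\rho_*E$, and these divisors are equal since $C$ is not hyperelliptic.
Moreover, $E$ and $E'$ have no common point, since $\eta$ is not a difference of two points.
This is impossible if $E$ is a fibre of $\rho$, and otherwise it forces $E'=\iota E$.
As $\eta^2$ is non-trivial, only one sign can occur.
\end{proof}

Now assume that $\xi\neq0$ annihilates $W$.
Then $W\cong H^0(D,\rho^*\cE_\xi\otimes\eta)$, and the determinant gives a map
\[
\wedge^2W\to H^0(D,K_D\otimes\eta^2)
\]
from a space of dimension $6$ to a space of dimension $4$.
Its kernel has dimension at least $2$, so it meets the Pl\"ucker quadric.
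Hence there is a line subbundle $M\subset\rho^*\cE_\xi$ with $h^0(M\otimes\eta)\geq2$.
It follows that $\deg M\geq4$.

\subsection{The subbundle $M$ is invariant under $\iota$}

Then $M$ descends to $C$, and $\xi$ is supported on a divisor of degree at most $2$.
For $s\in W$ we have $s\cdot\iota^*s\in H^0(2K_C)$, and by assumption the quadratic form $s\mapsto\xi(s\cdot\iota^*s)$ is zero.

For $x\in D$, let $e_x\in W^\vee$ denote evaluation at $x$.
For $p\in C$ with preimages $p_1,p_2$, the forms $e_{p_1},e_{p_2}$ are independent, by Riemann--Roch and Lemma \ref{lem:two}.

Suppose that $\xi$ is supported on $p+p'$ with $p\neq p'$.
After possibly exchanging the two points, we get a relation
\[
e_{p_1}e_{p_2}+c\,e_{p'_1}e_{p'_2}=0 .
\]
Thus $c\neq0$, and $e_{p_i}$ is proportional to $e_{p'_i}$ for $i=1,2$ after renumbering.
By Riemann--Roch, both classes $p_i+p_i'-\eta$ are effective.
Applying $\iota$ to the second one contradicts Lemma \ref{lem:two} for $E=p_1+p_1'$.

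It remains to treat the case where $\xi$ is supported on $2p$, but not on $p$.
With $e'_x$ denoting the first derivative at $x$, the relation reads
\[
e'_{p_1}e_{p_2}+e_{p_1}e'_{p_2}+c\,e_{p_1}e_{p_2}=0 .
\]
Therefore $e'_{p_i}$ is a multiple of $e_{p_i}$ for $i=1,2$.
Both classes $2p_i-\eta$ are effective, and we reach the same contradiction for $E=2p_1$.

\subsection{The subbundle $M$ is not invariant under $\iota$}

The map $M\oplus\iota^*M\to\rho^*\cE_\xi$ is injective, and its target has degree $8$.
So it is an isomorphism, $\deg M=4$ and $\cE_\xi\cong\rho_*M$.
Taking determinants, we find $\Nm M=K_C\otimes\varepsilon$.
Furthermore
\[
4=\dim W=h^0(M\otimes\eta)+h^0(M\otimes\eta^{-1}),
\]
so both bundles $L=M\otimes\eta^{\pm1}$ define base point free pencils of degree $4$.

The multiplication map on $H^0(L)\otimes H^0(\iota^*L)$ sends the three-dimensional space of symmetric tensors to $H^0(C,K_C\otimes\varepsilon)$, which has dimension $2$.
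Hence it is not injective, and the base point free pencil trick gives $\iota^*L\cong L$.
Thus $L^2\cong\rho^*\Nm L=K_D$ for both choices of $L$.
But then $\eta^4$ is trivial, which is absurd.
This proves Proposition \ref{prop:nc}.
\qed

\section{Cyclic coverings with constant Prym variety}

From now on all coverings are cyclic.
On a connected family in $F_P$ we can choose a generator $\sigma$ of the covering group consistently, because this group embeds into the finite automorphism group of the polarized variety $P$.
Let $\omega$ be a primitive cube root of unity, and write
\[
H^{1,0}(P)=A\oplus A'
\]
for the eigenspaces of $\sigma^*$ with eigenvalues $\omega$ and $\omega^2$.
We pull these forms back to the total space of the family by the equivariant map $x\mapsto[x-\sigma x]\in P$.
On each fibre this identifies
\[
A=H^0(C,K_C\otimes\eta),\qquad A'=H^0(C,K_C\otimes\eta^{-1})
\]
for a line bundle $\eta$ of order $3$ on $C$.
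Both spaces have dimension $2$.
They carry the Hermitian product $i\int_{\tC}\alpha\wedge\bar\alpha'$, which does not depend on the fibre.

\subsection{The two pencils}

\begin{lemma}
\label{lem:pencils}
The base locus of either pencil $|A|$, $|A'|$ has degree at most $1$, and they have no common base point.
Their moving parts are not linearly equivalent.
\end{lemma}

\begin{proof}
The first claim holds because $C$ is not hyperelliptic.
By Riemann--Roch, $p$ is a base point of $|A|$ if and only if $\eta=\cO(p-p')$ for some $p'\neq p$.
In that case $p'$ is the base point of $|A'|$, and the moving parts are $K_C-p'$ and $K_C-p$.
If there are no base points, the last claim follows from $\eta^2\not\cong\cO_C$.
\end{proof}

By the base point free pencil trick, $A\otimes A'\to H^0(2K_C)$ is injective.
Tangent vectors to $F_P$ annihilate the image, so
\begin{equation}
\label{eq:dim}
\dim F_P\leq2 .
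\end{equation}

Fix bases $\alpha_1,\alpha_2$ of $A$ and $\beta_1,\beta_2$ of $A'$.
Given a tangent vector $\xi$ to $F_P$, these forms lift uniquely to eigensections of $\pi^*\cE_\xi$, which we denote by the same letters.
Since $\det\cE_\xi=K_C$, we obtain the adjoint forms
\begin{equation}
\label{eq:ts}
t_\xi=\alpha_1\wedge\alpha_2\in A',\qquad s_\xi=\beta_1\wedge\beta_2\in A .
\end{equation}
They depend linearly on $\xi$.

\begin{lemma}
\label{lem:ts}
If $t_\xi=0$ and $s_\xi=0$, then $\xi=0$.
\end{lemma}

\begin{proof}
If $t_\xi=0$, then $\alpha_1,\alpha_2$ lie in a line subbundle of $\cE_\xi\otimes\eta$.
So $\xi$ is supported on the base locus of $|A|$.
Likewise, if $s_\xi=0$, it is supported on the base locus of $|A'|$.
Since $2K_C$ is very ample, Lemma \ref{lem:pencils} gives $\xi=0$.
\end{proof}

\subsection{Degenerations}

Let $B$ be a smooth projective curve with a rational map to the cyclic part of $F_P$.
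After a finite base change, the curves $\tC$ extend to a family of stable curves $\cX\to B$, and $\sigma$ acts on $\cX$.

\begin{lemma}
\label{lem:nodes}
Every node of a fibre of $\cX\to B$ is fixed by $\sigma$.
Every component of a fibre is invariant under $\sigma$.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ acts trivially on $B$ and freely on the general fibre.
Linearizing it at a fixed point, we see that this point is a node $xy=\tau^n$, and that $\sigma(x,y)=(\omega x,\omega^2y)$ in suitable coordinates.
The quotient has local equation $XY=\tau^{3n}$; for $n=1$ this is a cusp.
Thus $g:\cS=\cX/\langle\sigma\rangle\to B$ is a family of stable curves of genus $3$, and $\omega_{\cX/B}$ is the pull-back of $\omega_{\cS/B}$.

Let $r$ be the number of fixed nodes and $e$ the number of free orbits of nodes, each counted with its thickness $n$.
Put $\kappa=\omega_{\cS/B}^2$ and $\lambda=\deg g_*\omega_{\cS/B}$.
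Since the Prym variety is constant, the Hodge bundle of $\cX$ has degree $\lambda$ as well.
Noether's formula for the two families reads
\[
12\lambda=3\kappa+r+3e=\kappa+3r+e .
\]
Hence
\begin{equation}
\label{eq:inv}
r=3\lambda,\qquad\kappa=3\lambda-e .
\end{equation}
On the other hand, the map $\Sym^2g_*\omega_{\cS/B}\to g_*\omega_{\cS/B}^2$ is generically an isomorphism, since the general fibre is a plane quartic.
Comparing degrees gives the well-known inequality $4\lambda\leq\kappa+\lambda$.
So $e=0$.
Finally, each component of a singular fibre passes through a node, and $\sigma$ preserves both branches there.
\end{proof}

\begin{remark}
\label{rem:ball}
By \eqref{eq:inv} we have $\omega_{\cX/B}^2=9\lambda$.
A non-isotrivial family over an elliptic curve would thus give a minimal surface of general type with $K^2=9\chi$, that is, a ball quotient.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

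By Proposition \ref{prop:nc}, $Z$ consists of cyclic coverings.
By \eqref{eq:dim}, its dimension $k$ is $1$ or $2$.
Let $Y$ be a smooth projective model of $Z$, and assume that $q(Y)\leq k$.

Let $f$ denote the projection to $Y$ from a smooth projective model of the universal curve $\tC$.
For $\alpha\in A$ and $\beta\in A'$, the fibre integrals
\begin{equation}
\label{eq:forms}
f_*(\alpha_1\wedge\alpha_2\wedge\bar\beta),\qquad f_*(\beta_1\wedge\beta_2\wedge\bar\alpha)
\end{equation}
are closed currents of type $(1,0)$, hence holomorphic $1$-forms on $Y$.
Up to sign, their values on a tangent vector $\xi$ at a general point are
\[
\int_{\tC}t_\xi\wedge\bar\beta\qquad\text{and}\qquad\int_{\tC}s_\xi\wedge\bar\alpha .
\]
By Lemma \ref{lem:ts}, they span the cotangent space there.
Therefore $q(Y)=k$, and the Albanese map $Y\to G$ is generically finite and surjective.

Every constant vector field $\xi$ on $G$ lifts to a dense open subset of $Y$.
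Since the forms \eqref{eq:forms} come from $G$, the vectors $t_\xi\in A'$ and $s_\xi\in A$ are \emph{constant}.

These properties of the map $Y\to G$ survive generically finite base changes.
So we may assume that the curves $\tC$ extend to a family of stable curves $\cX\to Y$.

\subsection{Two proportional $1$-forms}

\begin{lemma}
\label{lem:key}
Let $\xi\neq0$ be a constant vector field.
If $\alpha\in A$ is orthogonal to $s_\xi$ and $\beta\in A'$ is orthogonal to $t_\xi$, then $\alpha\wedge\beta=0$ in $\det\pi^*\cE_\xi$ on the general fibre.
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:nodes} to curves in $Y$, we see that $\sigma$ fixes all nodes and preserves all components of all fibres.
There is a finite set $\Sigma\subset Y$, empty if $k=1$, away from which $\cX$ has local equation $xy=\tau^n$ at each node, with $\tau$ a coordinate on $Y$.
The exceptional divisors of the standard resolution of these singularities are $\sigma$-invariant.
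Complete this resolution to an equivariant smooth projective model $f:X\to Y$.
Then every prime divisor in the singular fibres of $f$ is either $\sigma$-invariant or lies over $\Sigma$.

Let $U\subset Y$ be a dense open set over which $f$ is smooth.
Since $\sigma$ acts trivially on $R^0f_*\bbC$ and $R^2f_*\bbC$ over $U$, cup product gives an isomorphism of eigenspaces
\[
H^1(U)\otimes H^1(P)_{\omega^2}\cong H^2(f^{-1}U)_{\omega^2}.
\]
It is compatible with weights, so by \cite{Deligne} the image of $H^2(X)_{\omega^2}$ equals $H^1(Y)\otimes H^1(P)_{\omega^2}$.
The kernel of the restriction to $f^{-1}U$ is spanned by classes of divisors in the complement.
It follows that $H^2(X)_{\omega^2}$ is spanned by
\begin{itemize}
\item classes $\vartheta\wedge\epsilon$ with $\vartheta\in H^1(Y)$ and $\epsilon\in H^1(P)_{\omega^2}=A'\oplus\bar A$, and
\item linear combinations of divisors lying over $\Sigma$.
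\end{itemize}

If $k=1$, put $\Omega=1$.
If $k=2$, let $\phi\neq0$ be a holomorphic $1$-form on $G$ with $\phi(\xi)=0$, and put $\Omega=i\phi\wedge\bar\phi$.
Consider $\gamma=\beta\wedge\bar\alpha$.
We claim that $\gamma\wedge\Omega$ pairs to zero with $H^2(X)_{\omega^2}$.

For divisors over $\Sigma$ this is clear, since $\Omega$ vanishes on them.
For $\epsilon\in A'$, the form $f_*(\gamma\wedge\epsilon)$ is a multiple of $f_*(\beta_1\wedge\beta_2\wedge\bar\alpha)$.
This is a constant form on $G$ which vanishes on $\xi$, because $\alpha$ is orthogonal to $s_\xi$.
So its product with $\Omega$ is zero.
For $\epsilon\in\bar A$, the conjugate of $f_*(\gamma\wedge\epsilon)$ is a multiple of $f_*(\alpha_1\wedge\alpha_2\wedge\bar\beta)$, and the same argument applies.
The claim follows from the projection formula.

Now $\bar\gamma$ has eigenvalue $\omega^2$.
Hence
\[
0=\int_X\gamma\wedge\bar\gamma\wedge\Omega
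=\pm\int_X(\alpha\wedge\beta)\wedge\overline{(\alpha\wedge\beta)}\wedge\Omega .
\]
Therefore $\alpha\wedge\beta=0$ if $k=1$, and $\alpha\wedge\beta\wedge\phi=0$ if $k=2$.
In either case this is the assertion.
\end{proof}

\begin{corollary}
\label{cor:nonzero}
For any constant vector field $\xi\neq0$, both $t_\xi$ and $s_\xi$ are non-zero.
\end{corollary}

\begin{proof}
If $t_\xi=0$, then Lemma \ref{lem:key} applies to some $\alpha\neq0$ and all $\beta$.
Thus $\beta_1$ and $\beta_2$ are proportional as sections of $\pi^*\cE_\xi$.
So $s_\xi=0$, contradicting Lemma \ref{lem:ts}.
The other case is symmetric.
\end{proof}

\subsection{The case $k=2$}

By Corollary \ref{cor:nonzero}, the maps $\xi\mapsto s_\xi$ and $\xi\mapsto t_\xi$ are isomorphisms.
Hence $s_\xi^\perp\mapsto t_\xi^\perp$ defines a projectivity $h:|A|\to|A'|$.

Fix a general fibre.
By Lemma \ref{lem:key}, the forms $\alpha$ and $h(\alpha)$ lie in one line subbundle of $\pi^*\cE_\xi$.
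This subbundle does not map isomorphically to $K_{\tC}$, since $\xi\neq0$.
So $\alpha$ and $h(\alpha)$ have a common zero on $C$.
As the pencils have no common base point, this zero is not a base point of either pencil for general $\alpha$.
Thus the two maps $C\to\bbP^1$ given by the pencils agree, up to $h$, at infinitely many points.
Then their moving parts coincide, contrary to Lemma \ref{lem:pencils}.

\subsection{The case $k=1$}

Let $dz$ be a non-zero holomorphic form on the elliptic curve $G$, pulled back to $Y$, and let $\xi$ be the dual vector field.
Write $s=s_\xi$ and $t=t_\xi$, and pick non-zero forms $\alpha\perp s$ and $\beta\perp t$.
By Corollary \ref{cor:nonzero}, $\alpha,s$ is a basis of $A$ and $\beta,t$ is a basis of $A'$.
On the surface $X$, Lemma \ref{lem:key} and \eqref{eq:ts} give
\begin{equation}
\label{eq:rel}
\alpha\wedge\beta=0,\qquad\alpha\wedge s=c_1\,dz\wedge t,\qquad\beta\wedge t=c_2\,dz\wedge s
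\end{equation}
with non-zero constants $c_1,c_2$.

By the theorem of Castelnuovo--de Franchis, $\alpha$ and $\beta$ are pulled back along a fibration $X\to\Gamma$ onto a curve of genus at least $2$.
The automorphism $\sigma$ acts non-trivially on $\Gamma$.
The general fibre $\tC$ maps equivariantly onto $\Gamma$, say with degree $m$.
This map is not \'etale, since $\Gamma$ has only finitely many \'etale coverings of given degree while $\tC$ varies in moduli.
Hence $m\geq2$ and $m(2g(\Gamma)-2)<12$.

If $\sigma$ acted freely on $\Gamma$, then $g(\Gamma)\geq4$, which is impossible.
So $\sigma$ has a fixed point on $\Gamma$.
It acts freely on the fibre of $\tC$ over this point, whence $3\mid m$.
We conclude that $m=3$ and $g(\Gamma)=2$.
Therefore
\begin{equation}
\label{eq:Gamma}
\Gamma:\quad y^3=R(x)=\frac{(x-a_1)(x-a_2)}{(x-a_3)(x-a_4)}
\end{equation}
with distinct $a_i\in\bbC$.
Up to constant factors,
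\begin{equation}
\label{eq:ab}
\alpha\beta=\frac{dx^2}{\prod(x-a_i)},\qquad(\alpha/\beta)^3=R(x)^{\pm1}.
\end{equation}

The map $x:C\to\bbP^1$ has degree $3$ and is totally ramified over the $a_i$.
The curve $\tC$ is the normalized fibre product of $C$ and $\Gamma$.
By Riemann--Hurwitz, the rest of the branch divisor has degree $2$; call it $p+p'$.
After a base change we regard $p,p'$ as functions on $Y$.

Consider a ramification point of $\tC\to\Gamma$ in a general fibre.
At this point of $X$ we have $\alpha=l\,dz$ and $\beta=l'dz$ for some numbers $l,l'$.
Let $s_0,t_0$ be the values of $s,t$ on a tangent vector to the fibre.
By \eqref{eq:rel},
\[
l\,s_0=c_1t_0,\qquad l'\,t_0=c_2s_0 .
\]
If one of $s_0,t_0$ vanished, both would, and we would get a common base point of $|A|$ and $|A'|$.
So neither vanishes, and along the ramification curve we obtain
\begin{equation}
\label{eq:ram}
\alpha\beta=c_1c_2\,dz^2,\qquad\alpha/\beta=(c_1/c_2)\,(t_0/s_0)^2 .
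\end{equation}
We shall refute the first equation if $p\neq p'$, and the second one if $p=p'$.

\subsection{Two simple branch points}

Assume that $p\neq p'$.
Write $x=\wp(u)$, where $\wp$ is an even elliptic function of order $2$ with critical values $a_1,\dots,a_4$ and period lattice $\Lambda$.
By \eqref{eq:ab} and \eqref{eq:ram}, we can rescale $z$ so that $du=\pm dz$ along both branch points.
Since $\wp$ is even, a suitable choice of the primitive $z$ gives
\[
p=\wp(c+z),\qquad p'=\wp(c-z)
\]
on the universal covering of $Y$.
Here $2c\notin\Lambda$, because $p\neq p'$.

The map $Y\to G$ is a finite covering, so $z$ takes every complex value.
Let us look at a point where $z=0$.
There $p$ and $p'$ collide at $\wp(c)\notin\{a_1,\dots,a_4\}$, which we may assume to be finite after a change of coordinate.
Let $\Delta$ be a small disc around $\wp(c)$.
For nearby fibres, the monodromy of $C\to\bbP^1$ along $\partial\Delta$ is a product of two transpositions.

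Suppose that this monodromy is trivial.
Over $\Delta$ the curve consists of an unramified sheet and the double covering $w^2=(x-p)(x-p')$.
The limit is an irreducible curve with one node.
Since $\Gamma\to\bbP^1$ is unramified over $\Delta$, the stable limit of $\tC$ has three nodes which are permuted by $\sigma$.
This contradicts Lemma \ref{lem:nodes}.

So the monodromy is a $3$-cycle.
After a local base change, our family is obtained by gluing a constant covering of $\bbP^1\setminus\Delta$ to
\[
x=w^3-3\tau w+\mu,\qquad\text{where}\quad16\tau^3=(p-p')^2,\quad2\mu=p+p' .
\]
The functions $(p-p')^2$ and $p+p'$ are even in $z$, and the first one vanishes to order exactly $2$ since $\wp'(c)\neq0$.
Hence $z^2$ and $\mu$ are holomorphic functions of $\tau$, and $z^2$ has a zero of order $3$ at $\tau=0$.

It follows that the family is pulled back from a smooth family of coverings over the $\tau$-disc, again with constant Prym variety.
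The forms \eqref{eq:forms} descend to this disc, and $dz$ is a multiple of one of them.
So $z$ is a holomorphic function of $\tau$ whose square vanishes to odd order, which is absurd.

\subsection{One point of total ramification}

Assume that $p=p'$.
Then $C\to\bbP^1$ is cyclic, and $p$ is not constant.
The covering $\tC\to\bbP^1$ is Galois with group $(\bbZ/3\bbZ)^2$.
Besides $C$ and $\Gamma$, it has two cyclic quotients $\Gamma_1,\Gamma_2$.
Both are branched over $p$, and each $a_i$ is a branch point of exactly one of them.

The Jacobians of $\Gamma_1$ and $\Gamma_2$ are isogeny factors of $P$, so they do not vary with $p$.
Hence neither curve has more than three branch points, and both have exactly three.
Let $Q_1,Q_2$ be the corresponding quadratic factors of $\prod(x-a_i)$.

The forms $s,t$ are eigenforms of $\sigma$ orthogonal to those coming from $\Gamma$.
So on each fibre they are the pull-backs of holomorphic forms on the elliptic curves $\Gamma_1,\Gamma_2$, in some order.
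Their periods are constant.
Moving the three branch points to $0,1,\infty$ shows that they are constant multiples of
\[
\frac{Q_j(p)^{1/3}\,dx}{\bigl(Q_j(x)(x-p)\bigr)^{2/3}},\qquad j=1,2 .
\]
Evaluating their ratio at $x=p$, we find that $(t_0/s_0)^3$ is a constant multiple of $\bigl(Q_1(p)/Q_2(p)\bigr)^{\pm1}$.
By \eqref{eq:ab} and \eqref{eq:ram}, the function $R(p)$ is then a square in $\bbC(p)$.
This contradicts \eqref{eq:Gamma} and completes the proof of Theorem \ref{thm2}.
\qed

\section{Proof of Theorem \ref{thm1}}

We first derive Corollary \ref{cor}.
The claim about curves is the one-dimensional case of Theorem \ref{thm2}.
For the other two claims we use the following facts about a smooth projective variety $Y$ with $q(Y)>\dim Y$.
\begin{enumerate}
\item No holomorphic map $\bbC\to Y$ has Zariski dense image.
This is the theorem of Bloch--Ochiai \cite{Ochiai}, \cite{Kawamata}.
\item If $Y$ is defined over a number field $K$, then $Y(K)$ is not Zariski dense.
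Indeed, by Faltings \cite{F94}, a geometrically irreducible subvariety of an abelian variety with dense rational points is a translate of an abelian subvariety.
The Albanese image of $Y$ is not of this kind, since it is a proper subvariety which generates the Albanese variety.
\end{enumerate}
Suppose that $F_P$ contained a non-constant entire curve, or infinitely many $K$-rational points.
Let $Z$ be a component of positive dimension of the Zariski closure.
The entire curve, or a dense set of rational points, lifts to a smooth projective model of $Z$.
This contradicts Theorem \ref{thm2}, so Corollary \ref{cor} holds.

We can now prove Theorem \ref{thm1}.
By \cite{F83}, there are only finitely many abelian fourfolds over $K$ with a polarization of bounded degree and good reduction outside $S$, up to isomorphism of polarized varieties (see also \cite[Theorem 18.1]{Milne}).
The degree of the Prym polarization depends only on the topological type of the covering, so it is bounded.
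Each covering in question defines a point of $F_P(K)$ for one of these finitely many $P$, and $F_P(K)$ is finite by Corollary \ref{cor}.
\qed

\section{An explicit family over a curve of genus 2}
\label{s:ex}

We conclude by showing that the bound for the genus in Corollary \ref{cor} cannot be improved.
Fix a curve of genus $2$,
\[
\Gamma':\quad v^3=\frac{(w-b_1)(w-b_2)}{(w-b_3)(w-b_4)},
\]
and consider the induced map of degree $9$,
\[
\psi:\Sym^2\Gamma'\to\Sym^2\bbP^1=\bbP^2 .
\]
It is branched along the diagonal conic $Q_0$ and its four tangent lines $\ell_i$, given by $(w-b_i)(w'-b_i)=0$.
Let $\sigma$ act by $\{v,v'\}\mapsto\{\omega v,\omega v'\}$.
Its fixed points lie over the points $\ell_i\cap\ell_j$ and $\ell_i\cap Q_0$.

Choose another smooth conic $Q$ tangent to the four lines $\ell_i$.
Denote its tangent lines by $L_a$, $a\in\bbP^1$, with $\ell_i=L_{a_i}$ and $a_i\neq\infty$.
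Define $R$ and $\Gamma$ by \eqref{eq:Gamma}, and put
\[
\tC_a=\psi^{-1}(L_a),\qquad C_a=\tC_a/\langle\sigma\rangle .
\]

\begin{proposition}
For general $a$, the map $\tC_a\to C_a$ is a covering.
After base change to a curve $B\cong\Gamma$, these coverings define a non-constant rational map $B\dashrightarrow F_P$, where $P$ is isogenous to $J(\Gamma)\times J(\Gamma')$.
\end{proposition}

\begin{proof}
A general line $L_a$ is transversal to the branch locus.
So $\tC_a$ is smooth, and $\sigma$ acts freely on it.
Numerically, $\tC_a$ is three times the ample class $N=\Gamma'+\{\text{point}\}$, which satisfies $N^2=K\cdot N=1$.
Hence $\tC_a$ is connected of genus $7$, and $C_a$ has genus $3$.
The latter curve is not hyperelliptic, since it maps to $L_a$ with degree $3$.

Use $x$ as the coordinate of the point $L_a\cap L_x$ on $L_a$.
Then $\ell_i$ is given by $(a-a_i)(x-a_i)=0$, and therefore
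\[
(vv')^3=c\,R(a)R(x)
\]
for a constant $c\neq0$.
Over the curve $B:\ b^3=c\,R(a)$, the function $y=vv'/b$ defines a map $\tC_a\to\Gamma$.
We also have the sum map $\tC_a\to J(\Gamma')$, which is injective on $1$-forms because $\tC_a$ is ample.

The forms obtained from either map lie in the non-trivial eigenspaces of $\sigma$.
Those from $J(\Gamma')$ have trace zero on $\Gamma$, since the fibres of $\tC_a\to\Gamma$ consist of the pairs $\{\omega^jv,\omega^{-j}v'\}$.
So we obtain an isogeny from $J(\Gamma)\times J(\Gamma')$ onto the Prym variety.
Its kernel is constant along $B$, and hence so is the polarized Prym variety.

It remains to see that the family is not isotrivial.
The point $\ell_1\cap Q_0$ does not lie on $Q$, so a second tangent line $L_a\neq\ell_1$ passes through it.
In the local coordinates $e_1=v+v'$ and $e_2=vv'$, the equation of $\tC_a$ has quadratic part $e_1e_2$ up to a non-zero factor, because $v^3+v'^3=e_1^3-3e_1e_2$.
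The line $L_a$ is not tangent to $Q_0$ and avoids the points $\ell_i\cap\ell_j$, so all singularities of $\tC_a$ are of this kind.
Thus the family contains a singular stable curve.
\end{proof}

\end{document}
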